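\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,url}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\title{Persistent Homology of Subsamples\\ Determines a Riemannian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subsampling methods describe a metric measure space through the persistence diagrams of its finite random samples. This description is known to be stable. We prove that for manifolds it is also complete. A compact connected Riemannian manifold of dimension at least two, with a continuous positive density, is determined among all metric measure spaces by the joint laws of the Vietoris--Rips diagrams of its samples in degrees $0$ and $1$. No labels, genericity or analyticity are needed. As a consequence, data sets converge to the manifold if and only if the laws of their subsampled diagrams converge. Among manifolds, the set of diagrams that occur already determines the Riemannian metric. If distances are measured in an ambient Euclidean space, the diagrams determine the intrinsic geometry and the density, but not always the embedding.
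\end{abstract}

%----------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------

Persistent homology records, in a \emph{persistence diagram}, the scales at which the clusters and loops of a point cloud appear and disappear. The diagram of a large cloud is expensive to compute and sensitive to outliers. \citet{blumberg} and \citet{chazal} therefore proposed to draw many samples of a moderate size $m$ and to work with the distribution of their diagrams, or of the equivalent \emph{landscapes}. Both papers prove stability theorems: nearby metric measure spaces have nearby summaries.

Anyone who uses these summaries to compare shapes also needs the converse. If two spaces produce the same distribution of diagrams, are they the same space? With distance matrices in place of diagrams, the answer is yes, by the reconstruction theorem of \citet{gromov}. A diagram, however, keeps only some of the distances in a sample, and it does not say which points they join.

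\textbf{Contribution and Related Work.}
We prove a reconstruction theorem for persistent homology. Let $M$ be a compact connected Riemannian manifold of dimension at least two. For each finite sample, record its Vietoris--Rips diagrams in degrees $0$ and $1$ together.
\begin{itemize}
\item The \emph{set} of these records determines $M$ up to isometry among Riemannian manifolds (Theorem~\ref{thm:sets}).
\item Their \emph{laws} under a continuous positive density determine $M$ and the density among all metric measure spaces (Theorem~\ref{thm:laws}).
\item A sequence of spaces, for example of finite data sets, converges to $M$ with its measure if and only if these laws converge (Theorem~\ref{thm:inverse}).
\end{itemize}
In these statements $M$ carries its geodesic distance. For samples from submanifolds of Euclidean space, with the Euclidean distance, we recover the intrinsic geometry and the density. We show by example that the embedding cannot always be recovered, and that reconstruction fails for general metric spaces.

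Whether the diagrams of finite configurations determine a compact metric space is asked in Problem~5 of the \citet{aim}. \citet{gomez} develop these invariants, one degree at a time, as \emph{persistence sets} and \emph{persistence measures}. They recover the curvature of model surfaces and the homotopy type of certain graphs, and they ask for rich classes of spaces that persistence sets distinguish. Theorem~\ref{thm:sets} provides such a class when two degrees are recorded jointly. \citet{curvature} also detect constant curvature from small samples, and \citet{bleher} bound the number of samples needed to estimate the laws. \citet{solomon} prove inverse theorems for arbitrary metric spaces when each diagram comes \emph{labeled} by the subset that produced it, and they leave the unlabeled case open. Other injective topological transforms are surveyed by \citet{oudot}.

Our proof uses an idea of \citet{beers}, who regard the edges that are visible in a diagram as a framework. They identify certain generic Euclidean point clouds from their diagrams by means of the unlabeled rigidity theorem of \citet{gortler}. The role of linear dependencies among edge lengths in recovering labels is developed further by \citet{garamvolgyi}. These results rest on the algebraic geometry of a known Euclidean space. Here the space is the unknown, and the competing space need not be smooth. We therefore use only a count of dimensions, applied to configurations designed for the purpose.

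\textbf{Outline.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:invariants} defines the invariants and the class of spaces. The reconstruction theorems are stated in Section~\ref{sec:ident} and the converse to stability in Section~\ref{sec:inverse}. Section~\ref{sec:examples} gives the counterexamples, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendices.

%----------------------------------------------------------
\section{Background}
\label{sec:background}
%----------------------------------------------------------

\subsection{Geometric Complexes}

Let $x=(x_1,\dots,x_m)$ be a tuple in a metric space $(X,\rho)$. The \emph{length} of a pair $\{i,j\}$ is $\rho(x_i,x_j)$. The Vietoris--Rips complex $\Rips_t(x)$ consists of the sets of indices in which every pair has length at most $t$. With strict inequality we obtain $\Rips_{<t}(x)$. Homology is taken over a fixed field.

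A pair of length $t>0$ is \emph{essential} if its class in $H_1(\Rips_t(x),\Rips_{<t}(x))$ is not zero. It is \emph{free} if every other entry of $x$ is at distance greater than $t$ from at least one of its two points. In the absence of ties, the free pairs form the relative neighborhood graph.

\subsection{Persistence Diagrams}

The diagram $D_0(x)$ in degree $0$ amounts to the sorted list of the $m-1$ edge lengths of a minimal spanning tree. We call them the \emph{merge times}. The diagram $D_1(x)$ is the multiset of birth--death pairs in degree $1$, with pairs on the diagonal discarded. We write
\[
D(x)=\big(D_0(x),D_1(x)\big).
\]
Every merge, birth or death time is the length of a pair. If all lengths change by at most $\delta$, then each merge time moves by at most $\delta$, and $D_1$ moves by at most $\delta$ in the bottleneck distance \citep{cso}. We give the records $D(x)$ the corresponding metric.

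A \emph{critical value} of $x$ is a positive merge time or a birth time in $D_1(x)$. The next lemma is a form, allowing ties, of a known relation between critical values and the relative neighborhood graph \citep{koyama}.

\begin{lemma}\label{lem:essential}
(i) The critical values are exactly the lengths of the essential pairs.\\
(ii) A free pair is essential. An essential pair is free if no other pair has the same length.\\
(iii) An essential pair stays essential when other entries of the tuple are deleted.
\end{lemma}

\subsection{Persistence Landscapes}

For $j\in\{0,1\}$, the landscape $\lambda_x^j(k,t)$ is the $k$th largest of the numbers $\max\{0,\min(t-b,b'-t)\}$, as $(b,b')$ ranges over the finite points of the diagram in degree $j$. It is zero if there are fewer than $k$ points. Landscape values depend continuously on a finite diagram and determine it \citep{bubenik}.

%----------------------------------------------------------
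\section{The Multiple Samples Invariants}
\label{sec:invariants}
%----------------------------------------------------------

A \emph{metric measure space} $(X,\rho,\mu)$ is a complete separable metric space with a Borel probability measure of full support. Two such spaces are \emph{isomorphic} if a measure-preserving isometry maps one onto the other. For $m\ge1$ put
\[
\D_m(X,\rho)=\{D(x):x\in X^m\},\qquad \Phi^m_\mu=\text{the law of }D(x)\text{ for }x\sim\mu^{\otimes m}.
\]
If $X$ is compact, $\D_m(X,\rho)$ is the support of $\Phi_\mu^m$. The random landscapes of \citet{chazal} in degrees $0$ and $1$ are the landscapes of a draw from $\Phi^m_\mu$.

Throughout, a \emph{manifold} is a compact connected smooth Riemannian manifold of dimension at least two, with or without boundary. We write $d$ for the dimension of $M$, $M^\circ$ for its interior, $d_M$ for its geodesic distance and $\vol$ for its volume. Diagrams are often computed from a distance other than $d_M$, so we allow the following.

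\begin{definition}
A metric $\rho$ on a manifold $M$ is \emph{compatible} if it induces the topology of $M$, if $\rho^2$ is smooth near the diagonal of $M^\circ\times M^\circ$, and if $\rho(p,q)/d_M(p,q)\to1$ uniformly as $d_M(p,q)\to0$.
\end{definition}

The geodesic distance is compatible, and so is the Euclidean distance on a smooth submanifold of Euclidean space. A compatible metric gives curves their Riemannian lengths and satisfies $\rho\le d_M\le C\rho$.

%----------------------------------------------------------
\section{Identifiability from Subsamples}
\label{sec:ident}
%----------------------------------------------------------

The first result involves no measure.

\begin{theorem}\label{thm:sets}
Let $M$ and $N$ be manifolds with compatible metrics $\rho$ and $\rho'$. If $\D_m(M,\rho)=\D_m(N,\rho')$ for every $m$, then $(M,d_M)$ and $(N,d_N)$ are isometric.
\end{theorem}

Thus two non-isometric manifolds cannot have the same laws $\Phi^m$, whatever fully supported measures they carry. Our main result recovers the measure too, and assumes nothing about the second space.

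\begin{theorem}\label{thm:laws}
Let $M$ be a manifold with a compatible metric $\rho$ and a probability measure $\mu=f\vol$, where $f$ is continuous and positive. Let $(Y,\rho_Y,\nu)$ be any metric measure space such that $\Phi_\nu^m=\Phi_\mu^m$ for every $m$. Then there is a $1$-Lipschitz surjection $\varphi:(M,d_M)\to(Y,\rho_Y)$ with $\varphi_*\mu=\nu$. Moreover:\\
(i) If $\rho=d_M$, then $\varphi$ is an isomorphism of metric measure spaces.\\
(ii) If $Y$ is a manifold and $\rho_Y$ is compatible, then $\varphi$ is an isometry for the geodesic distances.
\end{theorem}

The hypothesis can be expressed through averages of products of landscape values.

\begin{corollary}\label{cor:moments}
If $Y$ is bounded, the conclusions of Theorem~\ref{thm:laws} hold as soon as, for every sample size, all moments $\E\big[\prod_{i=1}^r\lambda^{j_i}(k_i,t_i)\big]$ with $j_i\in\{0,1\}$ agree under $\mu$ and $\nu$.
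\end{corollary}

We describe the proofs briefly. Given a finite set $P\subset M$, replace each of its points by a tiny piece of a lattice. The resulting $m$ points have $dm$ degrees of freedom, but their diagrams display more than $dm$ lengths. The space $Y$ has dimension at most $d$, so it can reproduce a generic configuration of this kind only by using its points almost as economically. This forces most of each lattice into a single cluster of $Y$, and it keeps the clusters of neighboring lattices close together. In this way the labels of $P$ are recovered (Lemma~\ref{lem:transfer}).

As $P$ becomes dense we obtain a $1$-Lipschitz map $M\to Y$. To make it surjective, we choose $P$ nearly optimal for a packing problem whose value can be read from diagrams (Lemmas~\ref{lem:test} and~\ref{lem:map}). Finally, the frequencies of very short bars reveal the density at the sample points (Lemma~\ref{lem:density}), and this lets us choose the map to preserve the measure.

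%----------------------------------------------------------
\section{Inverse Stability}
\label{sec:inverse}
%----------------------------------------------------------

Metric measure spaces converge in the Gromov--Prohorov metric if and only if the laws of their sampled distance matrices converge weakly \citep{greven}. Since Theorem~\ref{thm:laws} allows an arbitrary $Y$, it applies to limits of data sets.

\begin{theorem}\label{thm:inverse}
Let $(M,d_M,\mu)$ be as in Theorem~\ref{thm:laws}, and let $(Y_k,\rho_k,\nu_k)$ be any sequence of metric measure spaces. The sequence converges to $(M,d_M,\mu)$ in the Gromov--Prohorov metric if and only if $\Phi^m_{\nu_k}\to\Phi^m_\mu$ weakly for every $m$.
\end{theorem}

In particular, for every $\eps>0$ there are $m_0$ and $\delta>0$, depending only on $(M,\mu)$ and $\eps$, with the following property. If a data set of any size has laws $\Phi^m$ within $\delta$ of $\Phi_\mu^m$ in the Prohorov metric for $m\le m_0$, then it is within $\eps$ of $(M,d_M,\mu)$. The data set is not assumed to lie near a manifold.

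%----------------------------------------------------------
\section{Examples}
\label{sec:examples}
%----------------------------------------------------------

\textbf{Long thin shapes.} A sample from a long thin shape reveals a large distance only when it has a large gap, and there is room for only one such gap. Two large distances can then be seen separately but never together.

\begin{proposition}\label{prop:thin}
In each of the following classes there are two non-isometric spaces whose samples, of every size, have the same joint law of Vietoris--Rips diagrams in all degrees:\\
(i) six-point subsets of Euclidean space, with the uniform measure;\\
(ii) smoothly embedded $d$-spheres in $\R^{d+7}$, with the Euclidean distance and the normalized volume.
\end{proposition}

By (i), Theorem~\ref{thm:laws} does not extend to all compact spaces. By (ii), its conclusion about intrinsic isometry cannot be improved to congruence.

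\textbf{Oscillating densities.} The next example is the familiar obstruction to recovering a signal from its correlations of bounded order. It shows that no fixed sample size works for all densities.

\begin{proposition}\label{prop:torus}
For every $q\ge2$ there are two smooth positive densities on a flat torus that give non-isomorphic spaces and the same laws $\Phi^m$ for all $m\le q$.
\end{proposition}

%----------------------------------------------------------
\section{Conclusion}
\label{sec:conclusion}
%----------------------------------------------------------

On a manifold, the diagrams of subsamples in the two lowest degrees contain the whole intrinsic geometry and the sampling density. Three questions remain. First, our proof relies on rare configurations and on compactness, and it gives no explicit values for $m_0$ and $\delta$ in Section~\ref{sec:inverse}. Second, we use the two degrees jointly, and we do not know whether one degree suffices. Third, Corollary~\ref{cor:moments} uses moments of all orders. We do not know whether the average landscapes alone determine a manifold.

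\newpage
\appendix
\begin{center}{\Large\bf Appendix}\end{center}

%----------------------------------------------------------
\section{Technical results}
%----------------------------------------------------------

In this section $M$ is a manifold with a compatible metric $\rho$, and $(Y,\rho_Y)$ is a compact metric space. A space has $m$ points at mutual distances greater than $\eps$ exactly when some $m$-tuple has all its merge times greater than $\eps$. So if $\D_m(Y,\rho_Y)=\D_m(M,\rho)$ for all $m$, the two spaces have the same packing numbers, and
\begin{equation}\label{eq:pack}
\text{every $\eps$-separated subset of $Y$ has $O(\eps^{-d})$ points.}
\end{equation}

\subsection{Pairs and links}

\begin{proof}[Proof of Lemma~\ref{lem:essential}]
The group $H_1(\Rips_t,\Rips_{<t})$ is generated by the pairs of length $t$. By the long exact sequence, its dimension is the number of merges at $t$ plus the number of births at $t$ in degree $1$. This gives (i). A free pair lies in no triangle of $\Rips_t$, so its class is not zero. If a pair is not free and no other pair has its length, it lies in a triangle with two shorter sides, so its class is zero. For (iii), the class of the pair in the smaller tuple maps to its class in the larger one.
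\end{proof}

For $p\in M^\circ$, Taylor expansion of $\rho^2$ at $(p,p)$ gives
\begin{equation}\label{eq:blowup}
\eta^{-1}\rho(\exp_p\eta a,\exp_p\eta b)\longrightarrow|a-b|\qquad(\eta\to0),
\end{equation}
with all derivatives, on compact subsets of $\{a\ne b\}$ and locally uniformly in $p$.

Call a pair of distinct points $p,q\in M^\circ$ \emph{regular} if $\rho$ is smooth near $(p,q)$ and, in the expansion
\begin{equation}\label{eq:taylor}
\rho(\exp_pa,\exp_qb)=\rho(p,q)-\langle a,\xi\rangle-\langle b,\xi'\rangle+Q(a)+Q'(b)+J(a,b)+O(|a|^3+|b|^3),
\end{equation}
the vectors $\xi,\xi'$ are nonzero and the bilinear form $J$ does not vanish identically on $\xi^\perp\times\xi'^\perp$. Here $Q,Q'$ are quadratic forms. In $\R^d$ with $d\ge2$ every pair is regular. By \eqref{eq:blowup}, so are all sufficiently close pairs in a compact subset of $M^\circ$. We call $\xi/|\xi|$ the \emph{direction} of the pair at $p$. The condition on $J$ implies that arbitrarily small motions of $q$ can change this direction.

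A \emph{link} of a finite set $P\subset M^\circ$ is a pair that is free and regular. Links survive small perturbations of $P$.

\subsection{Counting dimensions}

Let $E$ be a set of pairs whose lengths $\ell_e$ are smooth near a configuration $x$ in $M^\circ$ or in $\R^d$. The \emph{rank} $\rk(E)$ at $x$ is the dimension of the span of the differentials $d\ell_e$, $e\in E$. A \emph{flex} is a family of velocities of the points that is annihilated by all these differentials. Lower bounds on ranks survive small perturbations of the differentials.

\begin{lemma}\label{lem:dim}
Assume \eqref{eq:pack}. Let the lengths $\ell_e$, $e\in E$, be smooth on an open set $U\subset(M^\circ)^m$. Then almost every $x\in U$ has the following property. Let $y\in Y^m$ and $E'\subset E$, and suppose that for each $e\in E'$ a pair $\sigma(e)$ has length $\ell_e(x)$ in $y$. If these pairs involve at most $v$ indices, then $\rk(E')\le dv$ at $x$.
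\end{lemma}

\begin{proof}
Fix $I\subset E$ and a map $\sigma$ from $I$ to pairs that involves $v<|I|/d$ indices. As $y$ varies, the vectors of lengths of the pairs $\sigma(e)$ form a Lipschitz image of $Y^v$ in $\R^I$. By \eqref{eq:pack} this image has dimension at most $dv$, so it is Lebesgue null. Hence the set of $x$ at which $(\ell_e)_{e\in I}$ is a submersion and takes its value in this image is null. There are finitely many choices of $I$ and $\sigma$. Outside the union of these null sets the property holds, as one sees by taking for $I$ a basis of $E'$.
\end{proof}

\subsection{A braced lattice}

Place $z\in\Z^d$ at the point
\[
\hat z=\big(z_1+\tfrac14(z_2+\dots+z_d),\,z_2,\dots,z_d\big).
\]
The \emph{sides} are the pairs $\{z,z+e_i\}$, and the \emph{braces} are the pairs $\{z+e_1,z+e_j\}$ with $j\ge2$. Together they are the \emph{edges} of the lattice. Sides have length $1$ or $\sqrt{17}/4$, braces have length $5/4$, and all other pairs have length at least $\sqrt2$. The only triangles of this graph are the two halves of each square $\{z,z+e_1,z+e_j,z+e_1+e_j\}$.

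A \emph{window} is the graph induced on $\{1,\dots,L\}^d$, or on a translate, where $L\ge4$. A \emph{layer} is a level set of $z_1$. A \emph{slice} is obtained by letting $z_1$ and one other coordinate vary. There are $(d-1)L^{d-2}$ slices, and each is a triangulated planar parallelogram.

\begin{lemma}\label{lem:window}
(i) The flexes of a window form a space of dimension at most $3dL^{d-2}$. A flex that vanishes on the first layer is zero.\\
(ii) Fix $k$. Suppose the edges of a window are partitioned into color classes $E^c$ with
\[
\sum_c\rk(E^c)\le dL^d+kL^{d-2}.
\]
Then there is a color such that all but $o(L^{d-1})$ vertices have all their edges of that color. The bound, as $L\to\infty$, depends only on $d$ and $k$.
\end{lemma}

\begin{proof}
(i) A triangle is infinitesimally rigid in its plane. So on each slice, the projection of a flex to the plane of the slice is an infinitesimal rigid motion. Such a motion has three parameters, and it is zero if it vanishes at two points. The projections to the $d-1$ planes through a vertex determine the velocity of that vertex. Both claims follow.

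(ii) Let $R^c$ be the span of the differentials of $E^c$. By (i) and the hypothesis, the kernel of the summation map on $\bigoplus_cR^c$ has dimension at most $(k+3d)L^{d-2}$.

An interior vertex of a slice is the center of a \emph{wheel}, with six spokes and six rim edges. The rim is an affine image of a regular hexagon. Therefore the differentials of the squared lengths satisfy a relation with coefficients $1$ on the rim and $-1$ on the spokes. No proper subset of the twelve satisfies a nontrivial relation. Indeed, the three edges at a rim vertex have pairwise independent directions, so a zero coefficient on one of them forces zero on the other two, and this spreads around the wheel.

If a wheel has more than one color, splitting its relation by colors thus gives a nonzero element of the kernel, supported on its seven vertices. Vertex-disjoint wheels give independent elements. Each wheel meets boundedly many others, so only $O(L^{d-2})$ wheels have more than one color.

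In each slice, every triangle lies in a wheel, except for two triangles at corners. Call a vertex \emph{bad} if it belongs to such a corner triangle or to a wheel with more than one color. There are $O(L^{d-2})$ bad vertices. At any other vertex, all edges within one slice have the same color, since consecutive edges bound a triangle of one color. The slices through the vertex share a side in direction $e_1$. So all its edges have one color, which we give to the vertex. Adjacent vertices that are not bad have the same color.

We use the edge-isoperimetric inequality of \citet{bollobas}: if $S\subset\{1,\dots,L\}^d$ and $|S|\le L^d/2$, then at least $|S|^{(d-1)/d}$ sides leave $S$. If $S$ is a union of color classes of vertices, each of those sides ends at a bad vertex. Hence $|S|\le L^d/2$ implies
\[
|S|=O\big(L^{d(d-2)/(d-1)}\big)=o(L^{d-1}).
\]
For large $L$ some class has more than $L^d/2$ vertices. Otherwise all classes would be this small, and some union of them would have size between $L^d/4$ and $L^d/2$. Now apply the bound to the union of the other classes.
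\end{proof}

A \emph{tube} of length $\Lambda$ is the graph induced on $\{1,\dots,\Lambda\}\times\{1,\dots,L\}^{d-1}$. Its windows are its blocks of $L$ consecutive layers. We bend a long tube so that it presents a flat face in each of several prescribed directions.

\begin{lemma}\label{lem:tube}
Fix $L$ and distinct unit vectors $u_1,\dots,u_k\in\R^d$. Every sufficiently long tube can be placed in $\R^d$ so that:
\begin{enumerate}
\item[(T1)] sides have lengths in $(0.9,1.1)$, braces have lengths in $(1.2,1.3)$, and all other pairs are longer than $1.35$;
\item[(T2)] in each window, every set of edges has at least the rank it has in the lattice, and a flex that vanishes on the first layer is zero;
\item[(T3)] there are disjoint windows $W_1,\dots,W_k$ such that $\langle\cdot,u_s\rangle$ attains its maximum over the tube exactly at the $L^{d-1}$ vertices of $W_s$ with $z_2=L$.
\end{enumerate}
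\end{lemma}

\begin{proof}
Take a smooth embedded arc $\gamma:[0,T]\to S^{d-1}$ of unit speed that passes through all the $u_s$ at interior times. Complete $\gamma',\gamma$ to a smooth orthonormal frame $\gamma',\gamma,\gamma_3,\dots,\gamma_d$. Let $R=(\Lambda+dL)/T$, and place $z$ at
\[
(R+z_2)\,\gamma(t/R)+\sum_{j\ge3}z_j\gamma_j(t/R),\qquad t=\hat z_1 .
\]
As $\Lambda\to\infty$, each block of boundedly many layers converges, up to an isometry and uniformly in its position, to its lattice placement. Vertices with parameters $t,t'$ are at distance at least $c|t-t'|-2dL$ for some $c>0$, because $\gamma$ is embedded. So there is $\delta>0$ such that, for large $\Lambda$, (T1) and (T2) hold even after each vertex is moved by at most $2\delta$.

All vertices have norm at most $R+L+o(1)$. Choose $W_s$ with parameters within $O(L)$ of $R\gamma^{-1}(u_s)$. Its vertices with $z_2=L$ have height $R+L+o(1)$ in direction $u_s$. Move them along $u_s$ to height exactly $R+L+\delta$. Since the $u_s$ are distinct, this gives (T3) for large $\Lambda$.
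\end{proof}

By (T2), a flex of the tube that vanishes on one window vanishes on the next. So it is determined by its restriction to the first window, and a tube with $N$ vertices satisfies
\begin{equation}\label{eq:tuberank}
\rk(\text{edges of the tube})\ge dN-3dL^{d-2},
\end{equation}
however long it is.

\subsection{Recovering labels}

Let $f:M\to\R$ and $g:Y\to\R$ be continuous. We will use the following condition:
\begin{equation}\label{eq:marked}
\text{for all $m$ and $x\in M^m$ there is $y\in Y^m$ with }D(y)=D(x)\text{ and }\sum_ig(y_i)=\sum_if(x_i).
\end{equation}
For $f=g=0$ it says that $\D_m(M,\rho)\subset\D_m(Y,\rho_Y)$.

\begin{lemma}\label{lem:transfer}
Assume \eqref{eq:pack} and \eqref{eq:marked}. Let $P\subset M^\circ$ have $n\ge2$ points, let $w_p>0$ be weights with sum $1$, and let $\tau>0$. There are a tuple $y$ in $Y$ and a map $\psi:P\to Y$ such that:
\begin{enumerate}
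\item[(a)] the $n-1$ largest merge times of $y$ are within $\tau$ of the merge times of $P$, and the others have sum less than $\tau$;
\item[(b)] for every link $\{p,q\}$ of $P$, the tuple $y$ has an essential pair whose length is within $\tau$ of $\rho(p,q)$, and each of $\psi(p),\psi(q)$ is within $\tau$ of a point of that pair;
\item[(c)] $\big|\sum_pw_p\,g(\psi(p))-\sum_pw_pf(p)\big|<\tau$.
\end{enumerate}
In particular, $\rho_Y(\psi(p),\psi(q))\le\rho(p,q)+3\tau$ for every link.
\end{lemma}

\begin{proof}
Fix the list of links. After an arbitrarily small perturbation of $P$, different links at a point have different directions. We choose $L$ large, then $\Lambda$ large, then $\eta$ small. Put $K=L^{d-1}$.

\emph{Step 1: a configuration in $M$.}
In each tangent space $T_pM$ place a tube of length $\lfloor w_p\Lambda\rfloor$, using Lemma~\ref{lem:tube} with the directions of the links at $p$. Let $N_p$ be its number of vertices, and let $m=\sum_pN_p$.

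Consider a link $\{p,q\}$ with expansion \eqref{eq:taylor}. Let $a_1,\dots,a_K$ and $b_1,\dots,b_K$ be the two faces that (T3) provides for it. They lie in hyperplanes orthogonal to $\xi$ and $\xi'$. Since $J\ne0$ on $\xi^\perp\times\xi'^\perp$, the sums $\sum_iJ(a_i,b_{\pi(i)})$ for different permutations $\pi$ are different polynomials in the positions within these hyperplanes. Perturb the faces within the hyperplanes, keeping (T1)--(T3), so that a unique permutation minimizes the sum. Relabel so that it is the identity. There are then numbers $\alpha_i,\beta_j$ with
\[
J(a_i,b_j)-\alpha_i-\beta_j=0\ \text{ if }i=j,\qquad J(a_i,b_j)-\alpha_i-\beta_j>0\ \text{ if }i\ne j.
\]
To see this, lower all off-diagonal costs by a constant so small that the identity remains optimal, and apply linear programming duality for the assignment problem.

Map each vertex $a$ of the tube at $p$ to $\exp_p(\eta a)$, with a correction on the faces: $a_i$ goes to
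\[
\exp_p\Big(\eta a_i+\eta^2\big(\alpha_i+Q(a_i)\big)\xi/|\xi|^2\Big),
\]
and likewise for $b_j$. By \eqref{eq:taylor}, the images of $a_i$ and $b_j$ are at distance
\[
\rho(p,q)-c_0\eta+\eta^2\big(J(a_i,b_j)-\alpha_i-\beta_j\big)+O(\eta^3),
\]
where $c_0$ does not depend on $i,j$. By (T3), every other pair between the two tubes is longer by an amount of order $\eta$. So $a_i$ and $b_i$ are each other's unique nearest neighbor in the opposite tube. As $\{p,q\}$ is free in $P$, the $K$ pairs $\{a_i,b_i\}$ are free in the whole configuration. We call them the \emph{rungs} of the link.

For small $\eta$, the following hold on a small open neighborhood $U\subset(M^\circ)^m$ of this configuration. The rungs are free and regular. By \eqref{eq:blowup}, (T1) holds with lengths multiplied by $\eta$, and (T2) and \eqref{eq:tuberank} hold for the lengths measured by $\rho$.

\emph{Step 2: all edges and rungs are visible.}
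Let $x\in U$. The sides are free, because the graph of sides has no triangle. So the lengths of sides and rungs are critical values. Between the scales $1.1\eta$ and $1.3\eta$, each brace enters with its two triangles, which amounts to attaching a disk along a square of sides. The boundaries of these squares are linearly independent: in any family of them, a square with largest $z_1$ has a side that belongs to no other. So each brace lowers the first Betti number by one, and its length is a death time in $D_1(x)$.

\emph{Step 3: the configuration in $Y$.}
Choose $x\in U$ with the property in Lemma~\ref{lem:dim}, for the set of all tube edges and rungs. Take $y$ from \eqref{eq:marked}. Both tuples have $m-n$ merge times below $1.1\eta$, and the others are within $O(\eta)$ of those of $P$. This gives (a). It also shows that $y$ consists of $n$ clusters of diameter $O(\eta)$, whose mutual distances are bounded below independently of $\eta$. Let $m_c$ be the number of entries in cluster $c$.

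By Step 2, for each edge or rung $e$ we can choose a pair $\sigma(e)$ of $y$ with the same length. For a rung we choose it essential, and it joins two different clusters. For an edge, $\sigma(e)$ lies within one cluster, which we call the \emph{color} of $e$. Let $E$ be the set of all tube edges and $E^c$ the set of those of color $c$. Lemma~\ref{lem:dim} and \eqref{eq:tuberank} give
\begin{equation}\label{eq:ranks}
\rk(E^c)\le dm_c,\qquad \rk(E)\ge dm-3dnL^{d-2}.
\end{equation}

\emph{Step 4: each tube has a dominant color.}
By \eqref{eq:ranks}, the summation map on the direct sum of the spans of the $E^c$ has a kernel of dimension at most $3dnL^{d-2}$. Restricting to the edges of a window $W$ can only shrink the kernel. Therefore
\[
\sum_c\rk(E^c\cap W)\le dL^d+3dnL^{d-2}.
\]
By (T2) the same holds for the lattice ranks, so Lemma~\ref{lem:window} gives $W$ a dominant color. Consecutive windows share most of their vertices, so for large $L$ they have the same dominant color. Let $c(p)$ be this color for the tube at $p$, and let $\psi(p)$ be any point of the cluster $c(p)$.

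Call a vertex of this tube \emph{pure} if all its tube edges have color $c(p)$. In each window, all but $o(L^{d-1})$ of the vertices outside the first and last layers are pure. Those two layers meet a face $z_2=L$ in $2L^{d-2}$ vertices. So all but $o(K)$ vertices of each such face are pure, as are all but a fraction $O(1/L)$ of the vertices of the tube.

\emph{Step 5: proof of (b).}
Given a link $\{p,q\}$, there are two clusters $c_1,c_2$ that are joined by $\sigma(e)$ for at least $K/n^2$ of its rungs $e$. Suppose that $c(p)\notin\{c_1,c_2\}$. Let $F$ consist of those rungs among them whose end in the tube at $p$ is pure. For large $L$ we have $|F|\ge K/(2n^2)$. Put $E'=E\setminus E^{c(p)}$.

The pure end of a rung in $F$ belongs to no other pair of $E'\cup F$, and the length of the rung has nonzero gradient there. Hence $\rk(E'\cup F)=\rk(E')+|F|$. On the other hand, $\sigma(E'\cup F)$ avoids the cluster $c(p)$, so $\rk(E'\cup F)\le d(m-m_{c(p)})$ by Lemma~\ref{lem:dim}. With \eqref{eq:ranks} we obtain
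\[
dm\ \ge\ \rk(E^{c(p)})+\rk(E')+|F|\ \ge\ dm-3dnL^{d-2}+\frac{L^{d-1}}{2n^2},
\]
which is false for $L>6dn^3$. So $c(p)\in\{c_1,c_2\}$, and in the same way $c(q)\in\{c_1,c_2\}$. This gives (b) for small $\eta$.

\emph{Step 6: proof of (c).}
By \eqref{eq:tuberank} and Step 4, the edges of color $c(p)$ in the tube at $p$ have rank at least $(1-O(1/L))\,dN_p$. Different tubes have disjoint vertices, so \eqref{eq:ranks} gives
\[
m_c\ge(1-O(1/L))\sum_{p:\,c(p)=c}N_p .
\]
Since $\sum_cm_c=\sum_pN_p=m$, it follows that $\sum_c\big|m_c-\sum_{c(p)=c}N_p\big|=O(m/L)$. Also $N_p/m\to w_p$ as $\Lambda\to\infty$. Divide the identity $\sum_ig(y_i)=\sum_if(x_i)$ by $m$ and use the uniform continuity of $f$ and $g$.
\end{proof}

\subsection{A Lipschitz surjection}

Lemma~\ref{lem:transfer} does not prevent $\psi$ from folding $P$ into a small part of $Y$. The following packing problem will rule this out.

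Let $\eps$ be small and $\theta=\eps^{2d+2}$. A tuple is \emph{admissible} if its merge times that are at most $\eps$ have sum less than $\theta$. Its \emph{clusters} are its connected components at scale $\eps$. Their diameters have sum less than $\theta$, and deleting whole clusters preserves admissibility. The \emph{score} of a tuple is the largest number of critical values in $(\eps,2\eps)$ that are pairwise more than $\theta$ apart. Admissibility and score depend only on $D$. A small perturbation preserves admissibility and does not lower the score.

Let $\kappa_\eps$ be the largest score of an admissible tuple in $M$. The values counted in a score come from different pairs of clusters, so $\kappa_\eps=O(\eps^{-2d})$, and $2\theta\kappa_\eps<\eps$ for small $\eps$. We use the following observation in $M$, and in any connected space with the same sets $\D_m$.
\begin{enumerate}
\item[(G)] If a point $z$ is more than $4\eps$ from an admissible tuple, then adding $z$ and a suitable point $z'$ within $2\eps$ of $z$ gives an admissible tuple of larger score.
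\end{enumerate}
Indeed, some $t\in(\eps,2\eps)$ is more than $\theta$ from all the counted values. By connectedness there is $z'$ at distance $t$ from $z$. Up to scale $2\eps$ the two new points are not joined to the old ones, so $t$ is added to the critical values. In particular, a tuple of score $\kappa_\eps$ is $4\eps$-dense.

\begin{lemma}\label{lem:test}
There is $C$, depending only on $(M,\rho)$, such that for all small $\delta>0$ and all $\eps<\eps_0(\delta)$ there is a finite set $P\subset M^\circ$ with these properties:\\
(i) $P$ is $C\delta$-dense;\\
(ii) any $p,q\in P$ are joined by a chain of links of total length at most $d_M(p,q)+C\delta$;\\
(iii) $P$ is admissible, its score is at least $\kappa_\eps-C\delta\eps^{-d}$, and its critical values below $2\eps$ are lengths of links.
\end{lemma}

\begin{proof}
The set will consist of a sparse network, which approximates distances, and most of an optimal tuple. The value of $C$ may change from line to line.

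\emph{Step 1: a graph and cubes.}
Take a finite $\delta^2$-dense set $F\subset M^\circ$ for $d_M$. Join any $p,q\in F$ with $d_M(p,q)\le3\delta$ by a piecewise geodesic path in $M^\circ$ of length at most $d_M(p,q)+\delta^2$. Let $\Gamma_0$ be the union of these paths. Cutting a shortest path into steps of length at most $\delta$ shows that the path metric of $\Gamma_0$ is at most $d_M+C\delta$ on $F$.

The set $\Gamma_0$ has volume zero. By Vitali's theorem, $M^\circ\setminus\Gamma_0$ contains finitely many disjoint closed coordinate cubes, of diameter at most $\delta^d$, that cover all but volume $\delta$ of $M$. We take their charts to distort $\rho$ and $d_M$ by a factor at most $1.01$ near the cubes. Choose $r<\delta$ so that different cubes are more than $3r$ apart, and so that pairs of length less than $3r$ with a point in a cube are regular.

For each cube, pick a point of $M^\circ$ outside the cubes and within $r$ of that cube. Join it to $F$ by a path in $M^\circ$ of length at most $\delta$. Reroute the path along the boundaries of slightly enlarged cubes, from first entry to last exit. Since $d\ge2$, this multiplies its length by at most $C$. Replace it by a nearby piecewise geodesic path that still avoids the cubes, and add it to $\Gamma_0$.

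Two short geodesic segments meet in a point, in a segment, or not at all. So, after subdivision, the result is a finite embedded graph $\Gamma$ with geodesic edges, which have distinct directions at each vertex. Every point of $\Gamma$ is within $C\delta$ of $F$ along $\Gamma$. Thus the path metric of $\Gamma$ is at most $d_M+C\delta$ everywhere.

\emph{Step 2: the network.}
On each edge of $\Gamma$ put equally spaced points, with spacing in $[h,2h]$, starting and ending at distance $bh$ from its ends. Fix $b$ so large that, for all small $h$, points on different edges are more than $3h$ apart. Then fix $h$ small. These points form the \emph{network}. It does not depend on $\eps$.

\emph{Step 3: the pieces.}
Take an admissible tuple of score $\kappa_\eps$. Divide each cube into equal cubical cells of side between $\eps/\delta$ and $2\eps/\delta$. Put $A=100d$. The \emph{core} of a cell consists of its points at coordinate distance at least $A\eps$ from its boundary. The \emph{piece} of the cell is the union of the clusters that meet its core. Let $P$ be the union of the network and the pieces. It is admissible for small $\eps$ and satisfies (i).

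The discarded clusters lie outside the cores, in a set whose $\eps$-neighborhood has volume at most $C\delta$. So there are at most $C\delta\eps^{-d}$ of them. Each is within $2\eps$ of at most $C$ other clusters. The network is far from the pieces, so Lemma~\ref{lem:essential}(iii) shows that the score drops by at most $C\delta\eps^{-d}$.

The pairs of length $O(\eps)$ in the cubes, those of length $O(h)$ in the network, and those of length less than $3r$ with a point in a cube are all regular. Perturb $P$ very slightly so that these pairs have distinct lengths. Then (iii) follows from Lemma~\ref{lem:essential}(ii).

\emph{Step 4: links in the network.}
Consecutive points on an edge of $\Gamma$ form a link. At a vertex of $\Gamma$, consider the first points of the incident edges and their minimal spanning tree. Its edges are free among the first points. Any other network point within $O(h)$ of the vertex is farther from each first point than is the first point of its own edge. This holds in the tangent space, because $|tu-u'|$ is strictly increasing in $t\ge1$ for unit vectors $u,u'$, and it holds for small $h$ by \eqref{eq:blowup}. So the edges of the tree are links of $P$. Passing a vertex of $\Gamma$ therefore costs $O(h)$, and (ii) holds on the network.

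\emph{Step 5: links in a cube.}
Every point of a cell at depth at least $(A+7)\eps$ is within $5\eps$ of its piece. It follows that each piece is connected at scale $A\eps$, and that the pieces of two cells with a common facet come within $2.2A\eps$ of each other. Different pieces are at least $1.9A\eps$ apart, and at least $2.7A\eps$ apart if their cells have no common facet.

Hence the edges of the minimal spanning tree of a piece are links. Their total length is at most $C\delta^{-d}\eps$. The closest pair between the pieces of two cells with a common facet is also a link, since no third cell shares a facet with both. Two cells of a cube are joined by a chain of at most $C\delta^{d+1}/\eps$ cells. So any two points of $P$ in one cube are joined by links of total length at most $C\delta$.

Finally, the closest pair between the points of $P$ inside a given cube and those outside it has length less than $2r$. It is therefore a link, and its outer point belongs to the network. Thus every point of $P$ is joined to the network by links of total length at most $C\delta$, and (ii) follows.
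\end{proof}

Call $Y$ \emph{thick} if, for every open ball in $Y$, there is $c>0$ such that the ball contains an $\eps$-separated set of at least $c\eps^{-d}$ points for all small $\eps$.

\begin{lemma}\label{lem:map}
Let $Y$ be connected and thick, with $\D_m(Y,\rho_Y)=\D_m(M,\rho)$ for all $m$. Assume \eqref{eq:marked}, and let $\mu$ be a fully supported probability measure on $M$. Then there is a $1$-Lipschitz surjection $\varphi:(M,d_M)\to Y$ with $\int g\circ\varphi\,d\mu=\int f\,d\mu$.
\end{lemma}

\begin{proof}
Take $P$ from Lemma~\ref{lem:test}, with $\eps<\delta$. Let $\pi:M\to P$ be a measurable nearest-point map, and put $w_p=\mu(\pi^{-1}(p))>0$. Apply Lemma~\ref{lem:transfer} with $\tau$ small, depending on $P$, $\delta$ and $\eps$. Summing along chains of links, we find that $\varphi_\delta=\psi\circ\pi$ satisfies
\begin{equation}\label{eq:almost}
\rho_Y(\varphi_\delta(p),\varphi_\delta(q))\le d_M(p,q)+C\delta\quad(p,q\in M),\qquad\Big|\int g\circ\varphi_\delta\,d\mu-\int f\circ\pi\,d\mu\Big|<\delta .
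\end{equation}

The tuple $y$ is admissible by (a). Delete its clusters that do not come within $3\eps$ of $\psi(P)$, and call the result $y'$. It lies within $4\eps$ of $\psi(P)$. The essential pairs in (b) of length less than $2\eps$ are retained, and they stay essential. So $y'$ is admissible and has score at least $\kappa_\eps-C\delta\eps^{-d}$.

Fix $r>0$. By thickness and compactness there is $c(r)>0$ such that, for small $\eps$, every ball of radius $r$ in $Y$ contains $c(r)\eps^{-d}$ points at mutual distances greater than $6\eps$. Suppose that a ball $B(z,2r)$ misses $\psi(P)$ and that $8\eps<r$. Then we can apply (G) to $y'$ successively at all these points of $B(z,r)$. Scores in $Y$ are at most $\kappa_\eps$, because $Y$ and $M$ have the same diagrams. Hence $c(r)\le C\delta$. So $\psi(P)$ is $2r$-dense in $Y$ for all small $\delta$.

By \eqref{eq:almost} and the Arzel\`a--Ascoli argument, $\varphi_\delta$ converges uniformly along a sequence $\delta\to0$. The limit is $1$-Lipschitz and satisfies the integral identity. Its image is compact and dense.
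\end{proof}

\subsection{Reading the density from short bars}

\begin{lemma}\label{lem:density}
Let $\mu=f\vol$ with $f$ continuous and positive. Let $\nu$ be a fully supported probability measure on $Y$ with $\Phi^m_\nu=\Phi^m_\mu$ for all $m$. There is a continuous positive function $g$ on $Y$ such that, for all $m$, the pairs
\[
\big(D(x),\{f(x_1),\dots,f(x_m)\}\big)\quad\text{and}\quad\big(D(y),\{g(y_1),\dots,g(y_m)\}\big)
\]
have the same law when $x\sim\mu^{\otimes m}$ and $y\sim\nu^{\otimes m}$. The braces denote multisets.
\end{lemma}

\begin{proof}
Let $(Z,\zeta)$ stand for either $(M,\mu)$ or $(Y,\nu)$.

\emph{Step 1: two weak limits.}
For $k\in\{1,3\}$, call a $(k+1)$-tuple \emph{$\eta$-small} if its merge times are at most $\eta$ and, when $k=3$, its diagram $D_1$ is not empty. Let $v_k$ be the Lebesgue measure of the set of $(a_1,\dots,a_k)\in(\R^d)^k$ for which $(0,a_1,\dots,a_k)$ is $1$-small. It is finite. It is positive, for $k=3$ because the set contains the configurations near a small square. Let $\chi_{k,\eta}$ be the indicator of being $\eta$-small, divided by $v_k\eta^{dk}$, and put
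\[
g_{k,\eta}(z)=\int\chi_{k,\eta}(z,z_1,\dots,z_k)\,d\zeta^{\otimes k}.
\]
On $M$ these functions are uniformly bounded. They converge to $f^k$ on $M^\circ$ by \eqref{eq:blowup}, since smallness depends only on the ordering of $\eta$ and the pairwise distances.

A union of $j$ small tuples with a common point is connected at scale $\eta$. So on either space
\[
\int g_{k,\eta}^j\,d\zeta\le(v_k\eta^{dk})^{-j}\;\Phi_\mu^{jk+1}\{\text{all merge times}\le\eta\}\le C_j ,
\]
where the last bound is a sum over spanning trees in $M$. Fix a sequence $\eta\to0$ along which $g_{k,\eta}$ converges weakly in $L^2(\zeta)$ for $k=1,3$. The limits $g_k$ lie in every $L^j$, $j<\infty$, and $g_k=f^k$ on $M$.

Let $H$ be a continuous function on $Z^{m+k}$ times a product of functions of single variables, each of which lies in every $L^j$. Then
\begin{equation}\label{eq:collapse}
\int H(z,z')\,\chi_{k,\eta}(z_1,z')\,d\zeta^{\otimes(m+k)}\longrightarrow\int H(z,z_1,\dots,z_1)\,g_k(z_1)\,d\zeta^{\otimes m},
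\end{equation}
where $z\in Z^m$ and $z'\in Z^k$. If all factors are continuous, this follows from uniform continuity and weak convergence. In general, approximate the factors by continuous functions in $L^j$ for large $j$. H\"older's inequality bounds the error uniformly in $\eta$, because each one-variable marginal of $\chi_{k,\eta}\zeta^{\otimes(m+k)}$ has a density bounded in $L^2$.

\emph{Step 2: adding small clusters.}
A \emph{statistic} $S$ assigns to each $m$ a polynomial in the values $g_1(z_i),g_3(z_i)$, $i\le m$, that is symmetric under permutations of the points. Call $S$ \emph{shared} if $\E[F(D(z))S(z)]$ is the same on $M$ and on $Y$, for all $m$ and all bounded continuous $F$. The constant $1$ is shared. Define
\[
(T_kS)(z)=\sum_{i=1}^mg_k(z_i)\,S(z,\underbrace{z_i,\dots,z_i}_{k}).
\]
We claim that if $S$ is shared, so are $T_1S$ and $T_3S$.

Merge times are almost surely positive, so it suffices to treat functions $F$ that vanish unless all $m-1$ merge times exceed some $s>0$. For an $(m+k)$-tuple $z$, let $D'(z)$ be $D(z)$ with the $k$ smallest merge times removed. For $3\eta<s$ consider
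\[
G_\eta(z)=F(D'(z))\sum_{|I|=k+1}\chi_{k,\eta}(z_I).
\]
This is a function of $D(z)$. Indeed, if $F(D'(z))\ne0$, then at most one subtuple $z_I$ is small. There is one exactly when the $k$ smallest merge times are at most $\eta$ and, for $k=3$, some class of $D_1(z)$ is born by time $3\eta$. Here we use that a loop needs at least four points in one component.

Thus $\E[G_\eta S]$ is the same on both spaces. By symmetry and \eqref{eq:collapse} it converges to
\[
\frac1m\binom{m+k}{k+1}\,\E\big[F(D)\,T_kS\big],
\]
which proves the claim.

\emph{Step 3: all symmetric functions.}
Apply $T_1^aT_3^b$ to $1$ and take $m=1$. The result is a positive constant times $g_1^ag_3^b$. Hence
\[
\int_Yg_1^ag_3^b\,d\nu=\int_Mf^{a+3b}\,d\mu\qquad(a,b\ge0).
\]
It follows that $\int(g_3-g_1^3)^2d\nu=0$, and that $g:=g_1$ has the same law as $f$. In particular $g$ takes values in $[\min f,\max f]$ almost everywhere.

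Now define $T_k$ for every $k\ge1$ by the formula above, with $g_k=g_1^k$. Expanding the definition gives
\[
T_kT_l-T_lT_k=(k-l)\,T_{k+l}.
\]
By induction, $T_k$ preserves shared statistics for every $k\ge3$. Let $p_k=\sum_ig_1(z_i)^k$. If $k,k_1,\dots,k_r\ge3$, then $T_k(p_{k_1}\cdots p_{k_r})$ equals $p_kp_{k_1}\cdots p_{k_r}$ plus a combination of products of at most $r$ power sums with indices at least $3$. By induction on $r$, every polynomial in $p_3,p_4,\dots$ is shared. These power sums separate the multisets of $m$ numbers in $[\min f,\max f]$. The Stone--Weierstrass theorem gives the equality of laws.

\emph{Step 4: continuity.}
Let $\omega$ be a continuous modulus of continuity of $f$ for $\rho$. The case $m=2$ shows that $|g(y)-g(y')|\le\omega(\rho_Y(y,y'))$ for almost every pair. By Fubini's theorem there is a set $Y_0$ of full measure such that each $y\in Y_0$ satisfies this for almost every $y'$. Given $y_1,y_2\in Y_0$, let $y'$ tend to $y_1$ through points that work for both. We obtain the inequality for $y_1,y_2$. So $g$ extends continuously from the dense set $Y_0$ to $Y$.
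\end{proof}

%----------------------------------------------------------
\section{Main Proofs}
%----------------------------------------------------------

We use the fact that a $1$-Lipschitz surjection of a compact metric space onto itself is an isometry \citep[Theorem 1.6.15]{bbi}.

\paragraph{Proof of Theorem~\ref{thm:sets}}
The two manifolds have the same packing numbers, hence the same dimension, and so $N$ is thick. Lemma~\ref{lem:map} with $f=g=0$ gives a $1$-Lipschitz surjection $\varphi:(M,d_M)\to(N,\rho')$. It does not increase lengths of curves, so it is also $1$-Lipschitz into $(N,d_N)$. In the same way there is a $1$-Lipschitz surjection $\varphi':(N,d_N)\to(M,d_M)$. The composition $\varphi'\circ\varphi$ is an isometry, and therefore so is $\varphi$. \qed

\paragraph{Proof of Theorem~\ref{thm:laws}}
We first check the hypotheses of Lemma~\ref{lem:map}. If $Y$ has $m$ points at mutual distances greater than $\eps$, then with positive probability all merge times of an $m$-sample exceed $\eps$, so $M$ has such points too. Thus $Y$ is totally bounded, hence compact. Taking supports gives $\D_m(Y,\rho_Y)=\D_m(M,\rho)$.

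Since $M$ is connected, the largest merge time tends to $0$ in probability as $m\to\infty$. This could not happen if $Y$ were the union of two disjoint nonempty compact sets, so $Y$ is connected.

If a maximal $\eps$-separated subset of a ball $B\subset Y$ has $k$ points, then $B$ splits into $k$ sets of diameter at most $2\eps$. By the Cauchy--Schwarz inequality,
\[
\nu(B)^2/k\le\nu^{\otimes2}\{\rho_Y\le2\eps\}=\mu^{\otimes2}\{\rho\le2\eps\}\le C\eps^d .
\]
So $Y$ is thick. Finally, take $g$ from Lemma~\ref{lem:density}. Equality of the supports of the laws in that lemma gives \eqref{eq:marked}.

Lemma~\ref{lem:map} now provides a $1$-Lipschitz surjection $\varphi$ with
\begin{equation}\label{eq:corr}
\int_Mf\cdot(g\circ\varphi)\,d\vol=\int_Mf^2\,d\vol .
\end{equation}

Let $\bar\nu=g^{-1}\nu$. We claim that $\varphi_*\vol=\bar\nu$. By Lemma~\ref{lem:density} with $m=1$ and $m=2$, we have $\bar\nu(Y)=\vol(M)$ and $\bar\nu^{\otimes2}\{\rho_Y\le\eta\}=\vol^{\otimes2}\{\rho\le\eta\}$. A continuous surjection between compact metric spaces has a Borel section, so there is a measure $\bar\mu$ on $M$ with $\varphi_*\bar\mu=\bar\nu$. As $\varphi$ is $1$-Lipschitz,
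\begin{equation}\label{eq:energy}
\bar\mu^{\otimes2}\{d_M\le\eta\}\le\bar\nu^{\otimes2}\{\rho_Y\le\eta\}=(1+o(1))\,v_1\eta^d\vol(M),
\end{equation}
where $v_1$ is the volume of the unit ball of $\R^d$.

Partition $M$ into sets of diameter at most $\eta$ and volume at least $c\eta^d$, and spread the $\bar\mu$-mass of each set uniformly over it. By \eqref{eq:energy}, the resulting densities are bounded in $L^2(\vol)$ as $\eta\to0$. So $\bar\mu=u\vol$ with $u\in L^2$. Lebesgue's differentiation theorem and Fatou's lemma, applied to \eqref{eq:energy}, give $\int u^2\,d\vol\le\vol(M)$. Since $\int u\,d\vol=\vol(M)$, we get $\int(u-1)^2d\vol\le0$. Thus $\bar\mu=\vol$, as claimed.

Consequently
\[
\int_M(g\circ\varphi)^2\,d\vol=\int_Yg\,d\nu=\int_Mf\,d\mu=\int_Mf^2\,d\vol .
\]
Together with \eqref{eq:corr}, this gives $\int(g\circ\varphi-f)^2d\vol=0$. Hence $g\circ\varphi=f$ and $\varphi_*\mu=g\bar\nu=\nu$.

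If $\rho=d_M$, then $d_M(p,q)-\rho_Y(\varphi(p),\varphi(q))$ is continuous and nonnegative. Its integral against $\mu^{\otimes2}$ is zero, because $\Phi^2_\mu=\Phi^2_\nu$. So it vanishes everywhere, which proves (i). In case (ii), $\varphi$ is a $1$-Lipschitz surjection for the geodesic distances. The two manifolds are isometric by Theorem~\ref{thm:sets}, so $\varphi$ is an isometry. \qed

\paragraph{Proof of Corollary~\ref{cor:moments}}
The landscape values are bounded, so their moments determine the joint law of the values at rational $t$. The records $D$ of all pseudometrics on $m$ points with a given bound on the diameter form a compact set. The map from this set to the sequence of those values is continuous and injective, hence a homeomorphism onto its image. So $\Phi_\mu^m=\Phi_\nu^m$. \qed

\paragraph{Proof of Theorem~\ref{thm:inverse}}
Since $D$ is a continuous function of the distance matrix, Gromov--Prohorov convergence implies convergence of the laws $\Phi^m$.

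For the converse we use the compactness criterion of \citet{greven}. A sequence is relatively compact if its distance distributions are tight and, for every $\eps>0$,
\[
\lim_{\delta\to0}\ \limsup_{k\to\infty}\ \nu_k\{y:\nu_k(B(y,\eps))\le\delta\}=0,
\]
where the balls are open. Tightness follows from the case $m=2$. Let $N_\eps$ be one plus the number of merge times that are at least $\eps$. For fixed $m$ it is a bounded upper semicontinuous function of $D$. On $M$ it is at most a constant $C(\eps)$ that does not depend on $m$. It also bounds the number of sample points that are at distance at least $\eps$ from all the others. Therefore
\[
\limsup_k\ m\,(1-1/m)^{m-1}\,\nu_k\{y:\nu_k(B(y,\eps))\le1/m\}\le\limsup_k\E_{\Phi^m_{\nu_k}}[N_\eps]\le C(\eps).
\]
Letting $m\to\infty$ verifies the criterion. Every subsequential limit has the laws $\Phi^m_\mu$, so it is isomorphic to $(M,d_M,\mu)$ by Theorem~\ref{thm:laws}(i). \qed

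\paragraph{Proof of Proposition~\ref{prop:thin}}
Write points of $\R\times\R^d$ as $(s,w)$. In case (i) let $\Sigma=\{1,\dots,6\}\times\{0\}$. In case (ii) let $\Sigma$ be the ellipsoid of revolution with tips $(0,0)$ and $(7,0)$ and radius $10^{-3}$. Let $\beta$ be a smooth even function supported in $[-1/4,1/4]$, with $0\le\beta\le10^{-3}$ and $\beta(0)>0$. Given unit vectors $v_1,\dots,v_6\in\R^6$ with Gram matrix $G$, embed $\Sigma$ by
\[
(s,w)\mapsto\Big(s,\ w,\ \sum_i\beta(s-i)v_i\Big).
\]
We let $(G_{14},G_{36},G_{15},G_{26})$ range over $[0,1/4]^4$ and set the other off-diagonal entries to zero, so that $G$ is positive definite. The two spaces are $X$, with parameters $(\frac14,0,\frac14,0)$, and $X'$, with parameters $(\frac14,0,0,\frac14)$. The measure induced on $\Sigma$ does not depend on $G$ and is invariant under the reflection $s\mapsto7-s$.

Every distance lies between $|s-s'|$ and $|s-s'|+0.004$. The entry $G_{ij}$ affects only the distances between the slabs $|s-i|\le1/4$ and $|s-j|\le1/4$. Let $\Omega_{ij}$ be the event that a sample meets both slabs and has no point with $s\in[i+\frac12,j-\frac12]$. The events $\Omega_{14},\Omega_{36},\Omega_{15},\Omega_{26}$ are pairwise disjoint.

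We claim that outside $\Omega_{ij}$ the diagrams do not depend on $G_{ij}$. We may assume that the sample has a point $z$ with $s\in[i+\frac12,j-\frac12]$. Take a pair of length $t$ between the two slabs. Every point within $t$ of both its ends, including the ends themselves, is at distance less than $t$ from $z$. So the common neighbors of the pair span a cone with apex $z$, and removing the pair from $\Rips_t$ is a collapse. If only such pairs have length $t$, removing them one at a time shows that $t$ is not a birth or death time. As $G_{ij}$ varies, all birth and death times therefore stay in a fixed finite set. The diagrams vary continuously, so they are constant.

Now reflect a sample if it lies in $\Omega_{15}\cup\Omega_{26}$, and leave it unchanged otherwise. The reflection exchanges these two events, so this map preserves the sampling law. By the claim, the diagrams of a sample in $X$ equal those of its image in $X'$.

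An isometry $X\to X'$ must preserve or reflect the coordinate $s$. In case (i) this follows by rounding the distances to integers. In case (ii) the tips are the only diametral pair, and the difference of the squared distances to them determines $s$. The distance between the levels $s=i$ and $s=j$ determines $G_{ij}$. Writing $G'$ for the Gram matrix of $X'$, preserving $s$ would force $G_{15}=G'_{15}$, and reflecting it would force $G_{14}=G'_{36}$. Both are false. \qed

\paragraph{Proof of Proposition~\ref{prop:torus}}
On $(\R/2\pi\Z)^d$ take the densities $1+\frac14(\cos s\pm\cos qs)$ with respect to the normalized volume, where $s$ is the first coordinate. Their maxima differ, so the spaces are not isomorphic. Averaging the density of an $m$-sample over common translations does not change the law of its distances. It keeps only the Fourier terms whose frequencies $k_1,\dots,k_m\in\{0,\pm1,\pm q\}$ have sum zero. For $m\le q$, such a term contains $q$ and $-q$ equally often, so its coefficient does not depend on the sign. \qed

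\end{document}
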